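\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{The Radical of the $p$-modular Descent Algebra:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atkinson and van Willigenburg determined the radical of the descent algebra
of the symmetric group in characteristic $p$, together with its nilpotency
index and the irreducible representations. These results are derived here
from the multiplication rule by means of two short lemmas. Neither the
theory in characteristic zero nor modular character theory is required, and
one argument serves for all primes.
\end{abstract}

\section{Introduction}

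Solomon \cite{Solomon} showed in 1976 that, if the permutations in $S_n$
are grouped by descent set, the $2^{n-1}$ resulting sums span a subalgebra
of the rational group algebra. He identified the radical of this
\emph{descent algebra} as the kernel of a homomorphism into the class
functions of $S_n$. Garsia and Reutenauer \cite{GR} later analysed the
algebra in detail, and Atkinson \cite{Atkinson} found that its radical has
nilpotency index $n-1$.

The corresponding problems in characteristic $p$ were solved by Atkinson and
van Willigenburg \cite{AvW}. To find the radical they deduce from Solomon's
theorem that the semi-simple quotient is commutative, produce a supply of
nilpotent elements, and show that there are enough of these by computing the
rank of a matrix of character values. Their later proof with Pfeiffer
\cite{APvW}, valid for all finite Coxeter groups, obtains the rank from a
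table of marks but again rests on Solomon's theorem and a comparison of
dimensions. For the nilpotency index, which is still $n-1$ when $n\geq 3$,
the only proof known to us is that of \cite{AvW}, where the case of $p=2$
and $n$ even needs an analysis of its own.

In this note we prove these theorems in full, with two simplifications.
First, right multiplication in the descent algebra is triangular, and the
radical can be read off from the diagonal. This replaces Solomon's theorem,
the study of nilpotent elements and the rank computation. Second, one orbit
argument locates the square of the radical well enough to give the index,
whatever the values of $p$ and $n$.

The ingredients have earlier sources. Lemma~\ref{triangular} is essentially
Lemma~1 of \cite{AvW}, combined with the description of the diagonal
coefficients as fixed point numbers (\cite{BBHT}; see also
\cite[\S2]{APvW}). Finding a radical from a triangular action is a familiar
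device for semigroup algebras \cite{Brown}. The subspaces $Y_m$ and $\T$
below, and the use of $\T\cap Y_n=0$, come from \cite{AvW}, and the lower
bound for the index is Atkinson's calculation \cite{Atkinson}.
Lemma~\ref{square} is a weak form of Bonnaf\'e's description of the radical
powers of the character ring of $S_n$ modulo $p$
\cite[Theorem~A]{Bonnafe}. Its proof is an elementary version of his
argument with normalisers and $p$-ranks, and the leading term argument in
Theorem~\ref{radical} also has a counterpart in his paper. What we add is
the shorter route through these ideas, in particular the use of
Lemma~\ref{square} to bound the index. Everything needed beyond the
definition of the algebra is proved below.

Fix a field $\F$ of characteristic $p>0$. The \emph{$p$-modular descent
algebra} $\Sigma(n,p)$ is the associative $\F$-algebra with a basis
$\{B_q\}$, indexed by the compositions of $n$, and the following
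multiplication (see \cite{GR,AvW}). Given $q=[a_1,\ldots,a_s]$ and
$r=[b_1,\ldots,b_t]$, let $S(q,r)$ consist of the matrices of non-negative
integers with row sums $a_1,\ldots,a_s$ and column sums $b_1,\ldots,b_t$.
The non-zero entries of such a matrix $Z$, read row by row, form a
composition of $n$, whose basis element we call $B_Z$. Then
\begin{equation}\label{rule}
B_qB_r=\sum_{Z\in S(q,r)}B_Z .
\end{equation}
The identity element is $B_{[n]}$. We write $\R$ for the radical, that is,
the largest nilpotent ideal of $\Sigma(n,p)$. Its \emph{nilpotency index}
is the least $k\geq1$ with $\R^k=0$.

\begin{ex}\label{example}
The members of $S([2,2],[2,2])$ are
\[
\begin{pmatrix}2&0\\0&2\end{pmatrix},\quad
\begin{pmatrix}0&2\\2&0\end{pmatrix},\quad
\begin{pmatrix}1&1\\1&1\end{pmatrix},
\]
so that $B_{[2,2]}^2=2B_{[2,2]}+B_{[1,1,1,1]}$.
\end{ex}

Let $\ell(q)$ be the number of components of $q$, and let $Y_m$ be spanned
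by the $B_q$ with $\ell(q)\geq m$. Thus $Y_1=\Sigma(n,p)$ and $Y_{n+1}=0$.
We write $q\approx r$ if $r$ is a rearrangement of $q$. If the component
$i$ occurs $t_i$ times in $r$ we put $d(r)=t_1!\,t_2!\cdots t_n!$. We call
$r$ \emph{singular} if some $t_i\geq p$, or equivalently if $p$ divides
$d(r)$, and \emph{regular} otherwise.

The Young character $\chi_r$ is the permutation character of $S_n$ on the
ordered partitions of $\{1,\ldots,n\}$ into blocks of sizes
$b_1,\ldots,b_t$. A permutation fixes such a partition exactly when each
block is a union of its cycles. So the value $\chi_r(q)$ at a permutation
with cycle lengths $a_1,\ldots,a_s$ counts the \emph{distributions} of
these $s$ components, regarded as distinct objects, among $t$ numbered
boxes in such a way that box $j$ has total $b_j$.

\begin{lem}\label{triangular}
Let $q$ and $r$ be compositions of $n$.
\begin{enumerate}
\item $B_qB_r\equiv\chi_r(q)B_q$ modulo $Y_{\ell(q)+1}$.
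\item $\chi_r(q)$ is divisible by $d(r)$, and is unchanged when $r$ is
rearranged.
\item If $\ell(q)\leq\ell(r)$, then $\chi_r(q)$ is $d(r)$ when $q\approx r$
and is $0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
No row of a matrix $Z\in S(q,r)$ is zero. Hence $B_Z\in Y_{\ell(q)+1}$
unless each row has exactly one non-zero entry. In that case $B_Z=B_q$, and
these matrices are just the distributions, with the columns as boxes. This
gives (1).

Rearranging $r$ only renumbers the boxes. No box is empty, so the $d(r)$
permutations of the boxes which preserve their totals act freely on the
distributions. This gives (2). If $\ell(q)\leq\ell(r)$, each box must
receive exactly one component, which gives (3).
\end{proof}

\section{The Radical and the Irreducible Representations}

Let $\phi$ be the linear map from $\Sigma(n,p)$ to the $\F$-valued class
functions of $S_n$ which sends $B_r$ to $\chi_r$ reduced modulo $p$, and
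let $\lambda_q(x)$ be the value of $\phi(x)$ at cycle type $q$. By
Lemma~\ref{triangular}(1) and linearity,
\begin{equation}\label{diagonal}
B_qx\equiv\lambda_q(x)B_q \pmod{Y_{\ell(q)+1}}
\qquad\text{for all }x\in\Sigma(n,p).
\end{equation}
The next result is Theorem~2 of \cite{AvW}.

\begin{thm}\label{radical}
The map $\phi$ is an algebra homomorphism with kernel $\R$. The differences
$B_q-B_r$ with $q\approx r$ and the elements $B_r$ with $r$ singular
together span $\R$.
\end{thm}

\begin{proof}
By (\ref{diagonal}) each $Y_m$ is a right ideal, and comparing the
coefficients of $B_q$ in $B_q(xy)=(B_qx)y$ gives
$\lambda_q(xy)=\lambda_q(x)\lambda_q(y)$. So $\phi$ is a homomorphism. A
nilpotent function with values in a field is zero, whence
$\R\subseteq\ker\phi$. On the other hand (\ref{diagonal}) shows that
\begin{equation}\label{shift}
Y_m\cdot\ker\phi\subseteq Y_{m+1}\qquad\text{for all }m\geq1 .
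\end{equation}
Since $1\in Y_1$, we get $(\ker\phi)^n\subseteq Y_{n+1}=0$. Therefore
$\ker\phi=\R$.

Let $J$ be the span of the elements in the statement, and $V$ the span of
the $B_\pi$ with $\pi$ a regular partition. Clearly $\Sigma(n,p)=J+V$, and
$J\subseteq\ker\phi$ by Lemma~\ref{triangular}(2). If $x=\sum c_\pi B_\pi$
is a non-zero element of $V$, choose $\mu$ with $c_\mu\neq0$ and
$\ell(\mu)$ as small as possible. By Lemma~\ref{triangular}(3),
\begin{equation}\label{leading}
\lambda_\mu(x)=c_\mu d(\mu)\neq0 .
\end{equation}
Thus $V\cap\ker\phi=0$, and so $\ker\phi=J$.
\end{proof}

The remaining results of \cite[\S2]{AvW} follow at once. Let $g=\dim V$ be
the number of regular partitions of $n$. As $\mu$ runs through these
partitions, the $\lambda_\mu$ combine to give a homomorphism
$\Sigma(n,p)\to\F^g$. It vanishes on $\R$ and, by (\ref{leading}), is
injective on the complement $V$. Hence
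\[
\Sigma(n,p)/\R\cong\F^g .
\]
So the quotient is commutative, and these $g$ one-dimensional
representations $\lambda_\mu$ are all the irreducible representations,
without repetition. Also, since $\lambda_r(B_r)=d(r)$, the element $B_r$ is
nilpotent precisely when $r$ is singular. Finally, Glaisher's identity
\[
\prod_{i\geq1}\bigl(1+z^i+\cdots+z^{(p-1)i}\bigr)
=\prod_{i\geq1}\frac{1-z^{pi}}{1-z^i}
=\prod_{p\,\nmid\, i}\frac1{1-z^i}
\]
identifies $g$ with the number of $p$-regular conjugacy classes of $S_n$.

\section{The Nilpotency Index}

Write $\T$ for the span of the differences $B_q-B_r$ with $q\approx r$.

\begin{lem}\label{square}
$\T$ is a two-sided ideal, and $\R^2\subseteq\T+Y_4$.
\end{lem}

\begin{proof}
Permuting the rows or columns of a matrix $Z$ does not alter the coset
$B_Z+\T$. Rearranging $q$ or $r$ permutes the rows or columns of all the
matrices in $S(q,r)$, and so does not alter $B_qB_r+\T$. Hence $\T$ is an
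ideal. By Theorem~\ref{radical}, it remains to show that
$B_qB_r\in\T+Y_4$ when $q$ and $r$ are singular.

Choose $p$ rows belonging to equal components of $q$, and $p$ columns
belonging to equal components of $r$. Permuting each of these two sets
cyclically gives an action of $C_p\times C_p$ on $S(q,r)$. The members of
an orbit all give the same coset $B_Z+\T$, so an orbit of length $p$ or
$p^2$ contributes nothing to (\ref{rule}) modulo $\T$.

This leaves the fixed matrices. In a fixed matrix the chosen rows are
identical and non-zero, and so are the chosen columns. The $p^2$ entries
where they cross are therefore equal. If these entries are zero, then each
of the $2p$ chosen lines has a non-zero entry lying on no other chosen
line. So there are at least $\min(p^2,2p)\geq4$ non-zero entries, and
$B_Z\in Y_4$.
\end{proof}

For instance, when $p=2$ the first two matrices of Example~\ref{example}
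form an orbit and the third is fixed. We come now to Theorem~3 of
\cite{AvW}.

\begin{thm}\label{index}
For every $n\geq3$ and every prime $p$, the radical of $\Sigma(n,p)$ has
nilpotency index $n-1$.
\end{thm}

\begin{proof}
By Lemma~\ref{square} and (\ref{shift}),
\[
\R^{n-1}\subseteq(\T+Y_4)\R^{n-3}\subseteq\T+Y_{n+1}=\T .
\]
By (\ref{shift}) again, $\R^{n-1}\subseteq Y_n=\langle B_{[1^n]}\rangle$.
But $[1^n]$ has no rearrangement other than itself, so $\T\cap Y_n=0$.
Hence $\R^{n-1}=0$.

For the lower bound we follow \cite{Atkinson}. Put
$w=B_{[1,n-1]}-B_{[n-1,1]}\in\R$ and $D(a,b)=B_{[1^a,\,n-a-b,\,1^b]}$. By
(\ref{rule}), the product $B_qB_{[1,n-1]}$ has one term for each component
$c$ of $q$, obtained by replacing $c$ with $1,c-1$ and omitting any zero.
The same holds for $B_qB_{[n-1,1]}$, with $c-1,1$ instead. In $B_qw$ the
terms with $c=1$ cancel, so
\[
D(a,b)\,w=D(a+1,b)-D(a,b+1)\qquad\text{for }a+b\leq n-2 .
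\]
Starting from $D(0,0)=1$, we obtain
\[
w^{n-2}=\sum_{k=0}^{n-2}(-1)^k\binom{n-2}{k}D(n-2-k,k).
\]
The basis elements on the right are distinct, since each has its component
$2$ in a different position, and the first has coefficient $1$. Hence
$\R^{n-2}\neq0$.
\end{proof}

\begin{rem}
For $n\leq2$, Theorem~\ref{radical} gives $\R=0$ except when $n=p=2$, where
$\R=\langle B_{[1,1]}\rangle$ has index $2$. (The closing remark of
\cite{AvW} should be read with $p=2$.) If every composition is declared
regular, the proofs of both theorems also apply in characteristic zero, and
recover the results of Solomon and Atkinson for $S_n$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{Atkinson}
M. D. Atkinson, `Solomon's descent algebra revisited',
\emph{Bull. London Math. Soc.} 24 (1992) 545--551.

\bibitem{APvW}
M. D. Atkinson, G. Pfeiffer and S. J. van Willigenburg, `The $p$-modular
descent algebras', \emph{Algebr. Represent. Theory} 5 (2002) 101--113;
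arXiv:0706.2908.

\bibitem{AvW}
M. D. Atkinson and S. J. van Willigenburg, `The $p$-modular descent algebra
of the symmetric group', \emph{Bull. London Math. Soc.} 29 (1997) 407--414;
arXiv:0706.2707.

\bibitem{BBHT}
F. Bergeron, N. Bergeron, R. B. Howlett and D. E. Taylor, `A decomposition
of the descent algebra of a finite Coxeter group',
\emph{J. Algebraic Combin.} 1 (1992) 23--44.

\bibitem{Bonnafe}
C. Bonnaf\'e, `A note on the Grothendieck ring of the symmetric group',
\emph{C. R. Math. Acad. Sci. Paris} 342 (2006) 533--538;
arXiv:math/0511043.

\bibitem{Brown}
K. S. Brown, `Semigroups, rings, and Markov chains',
\emph{J. Theoret. Probab.} 13 (2000) 871--938.

\bibitem{GR}
A. M. Garsia and C. Reutenauer, `A decomposition of Solomon's descent
algebra', \emph{Adv. Math.} 77 (1989) 189--262.

\bibitem{Solomon}
L. Solomon, `A Mackey formula in the group ring of a Coxeter group',
\emph{J. Algebra} 41 (1976) 255--264.

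\end{thebibliography}

\end{document}
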